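\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\db}{\overline{\partial}_{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Percolation for the complex Green operator]{A short proof of percolation and interpolation for the complex Green operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\subset\C^{n}$ be a compact, orientable, pseudoconvex CR-submanifold of hypersurface type. Biard and Straube proved that compactness of the positive microlocal part of the complex Green operator passes from $(p,q)$--forms to $(p,q+1)$--forms, and that for the negative part it passes to $(p,q-1)$--forms. We give a short proof that treats both directions at once. It uses no pseudodifferential calculus, G\aa rding inequality, or microlocal elliptic estimate; the Fourier analysis it needs comes from one application of Young's inequality. We also prove the resulting interpolation of compactness between form levels, and the symmetry of Sobolev estimates in the bidegree.
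\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, orientable, pseudoconvex CR-submanifold of $\C^{n}$ without boundary. We assume that $M$ is of hypersurface type, so that its CR-dimension is $m-1$ and its real dimension is $2m-1$ for some $m$. For $1\leq q\leq m-2$, the Kohn Laplacian on $(p,q)$--forms has a bounded inverse modulo its kernel, the complex Green operator $G_{p,q}$. The $L^{2}$-Sobolev theory of this operator is surveyed in \cite{BS17}.

How are estimates at different form levels related? For the $\overline{\partial}$-Neumann operator of a pseudoconvex domain, compactness at one level implies compactness at all higher levels (\cite{Straube10}, Proposition 4.5). Boundaries of convex domains show that this is false for $G_{p,q}$ (\cite{RS08}, Theorem 1.5). Biard and Straube \cite{BS19} found the correct statement in terms of Kohn's microlocalizations $\cP^{\pm}$: compactness of $\cP^{+}G_{p,q}$ percolates upward in $q$, and compactness of $\cP^{-}G_{p,q}$ percolates downward. Consequently the levels $q$ at which $G_{p,q}$ is compact form an interval. The closest earlier work is due to Khanh. Percolation of a related family of microlocalized estimates appears in \cite{Khanh10}, Proposition 6.3, and for hypersurfaces, \cite{Khanh16} shows that microlocal estimates on $M$ are equivalent to estimates on its two sides.

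The proof in \cite{BS19} first converts compactness into a family of estimates, which it applies to contractions of a microlocalized form. This produces $(\cP^{+})^{2}$, which is compared with $\cP^{+}$ by means of microlocal ellipticity and interpolation of Sobolev norms. The derivatives of the contractions are controlled by the Kohn--Morrey formula and G\aa rding's inequality. The negative part requires a second computation, with a further integration by parts and a lemma on sums of eigenvalues. The corresponding basic estimates in \cite{Khanh16}, section 3, also come from two different formulas, and use pseudodifferential operators of order $1/2$.

We keep from these papers the idea of changing the degree by contracting or wedging with a $(0,1)$--form, and the use of a Kohn--Morrey formula. The argument is simpler in three respects. First, we use the hypothesis in its adjoint form: $G_{p,q}(\cP^{\pm})^{*}$ is compact. The microlocalization is then applied only once, and the Cauchy--Schwarz inequality finishes the proof. No compactness estimates, products of microlocalizations, or changes of chart occur. Second, exchanging wedge product and contraction exchanges the two directions of percolation, so one identity covers both. Third, what remains of the microlocal analysis is the $L^{2}$--boundedness of two explicit integral kernels (Lemma \ref{young}).

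Section \ref{pre} fixes notation. Section \ref{sym} gives, for completeness, the symmetry theorem of \cite{BS19}. The main result is Theorem \ref{percolation} in section \ref{perc}, whose proof is independent of section \ref{sym}.

\section{Preliminaries and notation}\label{pre}

Our conventions are those of \cite{BS19}. Let $T$ be a purely imaginary unit vector field on $M$, orthogonal to the complex tangent space $T^{\C}M$. If $L_{1},\dots,L_{m-1}$ is a local orthonormal frame of $T^{1,0}M$, then
\begin{equation}\label{levi}
[L_{j},\overline{L_{k}}]=c_{jk}T \quad\text{mod } T^{1,0}M\oplus T^{0,1}M .
\end{equation}
By pseudoconvexity, the sign of $T$ can be chosen so that $(c_{jk})$ is positive semidefinite. Put $L_{m}=(T-iJT)/\sqrt{2}$, complete $L_{1},\dots,L_{m}$ to an orthonormal frame of $T^{1,0}\C^{n}$ along $M$, and let $\omega_{1},\dots,\omega_{n}$ be the dual frame. A $(p,q)$--form on $M$ is locally a combination of the monomials
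\[
\omega_{I}\wedge\overline{\omega_{J}},\qquad I\subseteq\{1,\dots,m\},\ J\subseteq\{1,\dots,m-1\},\ |I|=p,\ |J|=q .
\]
These are orthonormal for the pointwise inner product $\langle\cdot,\cdot\rangle$. Integration against the volume element $dV$ gives the inner product $(\cdot,\cdot)$ and the norm $\|\cdot\|$ of $L^{2}_{(p,q)}(M)$. A star denotes the adjoint, and $W^{s}$ is the $L^{2}$--Sobolev space, with norm $\|\cdot\|_{s}$.

One obtains $\db u$ by extending $u$, applying $\overline{\partial}$, and discarding all monomials that are not of the above kind. Let $e_{j}u=\overline{\omega_{j}}\wedge u$, so that $e_{j}^{*}$ is a contraction. With vector fields acting on coefficients, we have, up to terms of order zero,
\begin{equation}\label{local}
\db=\sum_{j=1}^{m-1}e_{j}\overline{L_{j}},\qquad
\db^{*}=\sum_{j=1}^{m-1}e_{j}^{*}\overline{L_{j}}^{\,*},\qquad
\overline{L_{j}}^{\,*}=-L_{j}.
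\end{equation}
On $\cD_{p,q}=\operatorname{dom}(\db)\cap\operatorname{dom}(\db^{*})\subset L^{2}_{(p,q)}(M)$, set
\[
Q(u,v)=(\db u,\db v)+(\db^{*}u,\db^{*}v),\qquad \|u\|_{Q}^{2}=Q(u,u)+\|u\|^{2}.
\]
The Kohn Laplacian $\Box$ is the self-adjoint operator associated with $Q$.

We take two standard facts from the literature. Smooth forms are dense in $\cD_{p,q}$ for the graph norm $\|\cdot\|_{Q}$, by the Friedrichs lemma (\cite{CS01}, Appendix D). For $1\leq q\leq m-2$, the operator $\Box$ has closed range and finite dimensional kernel (\cite{Nicoara06, HR11, Baracco12}; see also \cite{BS17}, section 3). Let $H$ be the orthogonal projection onto this kernel. The Green operator $G=G_{p,q}$ is the bounded self-adjoint operator with $\Box G=I-H$ and $GH=0$. Thus
\begin{equation}\label{green}
Q(Gf,v)=(f-Hf,v),\qquad Q(Gf,Gf)=(f,Gf)
\end{equation}
for $f\in L^{2}_{(p,q)}(M)$ and $v\in\cD_{p,q}$. In particular, $G$ is bounded from $L^{2}_{(p,q)}(M)$ to $\cD_{p,q}$.

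\section{Symmetry of estimates}\label{sym}

The following argument is the duality argument of \cite{BS19}. We define the duality map directly in a frame, which avoids the Hodge-$\star$ operator and the change of metric used there.

\begin{theorem}[\cite{BS19}, Theorem 1]\label{symmetry}
Let $0\leq p\leq m$ and $1\leq q\leq m-2$. Then $G_{p,q}$ is continuous on $W^{s}$ for all $s\geq0$ exactly when $G_{m-p,m-1-q}$ is. The same holds for the property of mapping smooth forms to smooth forms.
\end{theorem}

\begin{proof}
The form $\Omega=\omega_{1}\wedge\dots\wedge\omega_{m}\wedge\overline{\omega_{1}}\wedge\dots\wedge\overline{\omega_{m-1}}$ does not depend on the frame. If $M$ is oriented by $T$ and the complex structure, $\Omega$ pulls back to a nonzero constant multiple of $dV$. For a form $u$, define the form $Au$ of complementary bidegree by
\[
u\wedge v=\langle v,Au\rangle\,\Omega\qquad\text{for all $v$ of that bidegree.}
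\]
In a frame, $A$ conjugates the coefficients and sends each monomial to plus or minus the complementary one. So $A$ is a conjugate linear isometry of $L^{2}$ that preserves $W^{s}$ and $C^{\infty}$. Also $A^{2}=I$, since forms whose degrees add up to $2m-1$ commute.

If $\alpha$ is an extension of an $(m,m-2)$--form, each monomial of $d\alpha-\db\alpha$ contains either $\omega_{m}\wedge\overline{\omega_{m}}$ or a factor with index greater than $m$, and so pulls back to zero on $M$. Apply Stokes' theorem to $\alpha=u\wedge v$, with $u$ and $v$ smooth. This gives $\int_{M}\db u\wedge v=\pm\int_{M}u\wedge\db v$, that is, $A\db=\pm\db^{*}A$. As $A^{2}=I$, also $\db A=\pm A\db^{*}$. Hence $Q(Au,Au)=Q(u,u)$ for smooth $u$. By density, $A$ maps $\cD_{p,q}$ onto $\cD_{m-p,m-1-q}$ and preserves this quadratic form. It therefore commutes with $\Box$, and $G_{m-p,m-1-q}=AG_{p,q}A$.
\end{proof}

\section{Percolation and interpolation}\label{perc}

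We recall Kohn's decomposition \cite{Kohn85, Kohn02}, in the form used in \cite{BS19}. Cover $M$ by finitely many open sets $U_{s}\subset\subset U_{s}'$, where each $U_{s}'$ carries a frame as above and coordinates $(x,t)\in\R^{2m-2}\times\R$ with $T=-i\partial_{t}$. Take a partition of unity $\{\varphi_{s}\}$ subordinate to $\{U_{s}\}$, and real cutoffs $\chi_{s}\in C_{0}^{\infty}(U_{s}')$ equal to one near $\overline{U_{s}}$. Write $\zeta=(\xi,\tau)$ for the dual variable and $\psi(D)$ for the Fourier multiplier with symbol $\psi$. Thus $T$ has symbol $\tau$; let $|T|$ be the multiplier with symbol $|\tau|$.

Fix a smooth function $\psi^{+}$ on $\R^{2m-1}$ that, outside some ball, is real, homogeneous of degree zero, equal to $0$ for $\tau\leq|\xi|/2$, and equal to $1$ for $\tau\geq3|\xi|/4$. Put $\psi^{-}(\zeta)=\psi^{+}(-\zeta)$ and $\psi^{0}=1-\psi^{+}-\psi^{-}$. Then
\begin{equation}\label{micro}
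\cP^{\sigma}u=\sum_{s}\chi_{s}\,\psi^{\sigma}(D)(\varphi_{s}u),\qquad \sigma\in\{+,-,0\},
\end{equation}
where the $s$-th term is computed coefficientwise in the frame and coordinates of $U_{s}'$. These operators are bounded on $L^{2}$ and add up to the identity. Altering $\psi^{+}$ inside a ball changes them by operators with smooth kernels, which are compact. So we may assume that $\psi^{+}$ is real everywhere and vanishes for $\tau\leq0$.

Part (a) of the first lemma is the classical commutator estimate (see \cite{KN65}). Part (b) is an elementary version of the square root device in \cite{Kohn02} and \cite{Khanh16}, which is also noted in a footnote of \cite{BS19}.

\begin{lemma}\label{young}
Let $b\in C_{0}^{\infty}(\R^{2m-1})$ be matrix valued, and let $\psi=\psi^{\sigma}$.

(a) The commutator $[\psi(D),b]$ is bounded from $W^{-1}$ to $L^{2}$.

(b) If $b$ is positive semidefinite at every point, then there is a constant $K$ such that $\re\int\langle b\,|T|f,f\rangle\geq-K\int|f|^{2}$ for all vector valued Schwartz functions $f$.
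\end{lemma}

\begin{proof}
Since $|\zeta|\,\hat{b}(\zeta)$ is integrable, Young's inequality shows that a kernel $\hat{b}(\zeta-\zeta')\kappa(\zeta,\zeta')$ defines a bounded operator on $L^{2}$ whenever $|\kappa(\zeta,\zeta')|\lesssim|\zeta-\zeta'|$. Let $\lambda(\zeta)=(1+|\zeta|^{2})^{1/2}$. On the Fourier transform side, the operators
\[
[\psi(D),b]\,\lambda(D)\qquad\text{and}\qquad b\,|T|-|T|^{1/2}\,b\,|T|^{1/2}
\]
have, up to a constant factor, such kernels with
\[
\kappa=\bigl(\psi(\zeta)-\psi(\zeta')\bigr)\lambda(\zeta')\qquad\text{and}\qquad\kappa=|\tau'|-|\tau\tau'|^{1/2}.
\]
The first $\kappa$ satisfies the bound because $\psi$ is bounded and $\lambda$ and $\psi\lambda$ are Lipschitz. The second does because $|\tau\tau'|^{1/2}$ lies between $|\tau|$ and $|\tau'|$. This proves (a), and (b) follows since $|T|^{1/2}b\,|T|^{1/2}\geq0$.
\end{proof}

From now on, $P=\chi\psi(D)\varphi$ denotes a single term of \eqref{micro}, and $dV=\rho\,dx\,dt$ in its chart.

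\begin{lemma}\label{commute}
(a) $P$ is bounded in the graph norm $\|\cdot\|_{Q}$.

(b) If $B$ is a smooth bundle map between bundles of forms, then $BP-P^{*}B$ is compact on $L^{2}$.
\end{lemma}

\begin{proof}
For a coordinate derivative $\partial$ and $b\in C_{0}^{\infty}$, the operator $[\psi(D),b\partial]=[\psi(D),b]\partial$ is bounded on $L^{2}$ by Lemma \ref{young}(a). Commutators of first order operators with $\chi$ and $\varphi$ have order zero. Hence $[\db,P]$ and $[\db^{*},P]$ are bounded on $L^{2}$, which gives (a).

For $b_{1},b_{2}\in C_{0}^{\infty}$, the operator $\psi(D)b_{1}b_{2}-b_{1}\psi(D)b_{2}=[\psi(D),b_{1}]\,b_{2}$ is compact, because multiplication by $b_{2}$ is compact from $L^{2}$ to $W^{-1}$. Now
\[
BP=(\chi B)\,\psi(D)\,\varphi,\qquad P^{*}B=(\varphi/\rho)\,\psi(D)\,(\rho\chi B),
\]
and in both cases the product of the outer factors is $\varphi B$. This gives (b).
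\end{proof}

The next proposition is where pseudoconvexity enters.

\begin{proposition}\label{key}
Let $\theta$ be a smooth $(0,1)$--form on $M$. Put $B^{-}u=\theta\wedge u$, and let $B^{+}=(B^{-})^{*}$ be the corresponding contraction. Then $B^{+}\cP^{+}$ and $B^{-}\cP^{-}$ are bounded in the graph norm.
\end{proposition}

\begin{proof}
It suffices to consider a smooth form $u$ and a single term $w=Pu$ of $\cP^{\pm}u$. By Lemma \ref{commute}(a), $\|w\|_{Q}\lesssim\|u\|_{Q}$. In the chart of $P$, put
\[
(a_{j},Z_{j})=(e_{j}^{*},\overline{L_{j}})\ \text{ for the sign }+,\qquad
(a_{j},Z_{j})=(e_{j},\overline{L_{j}}^{\,*})\ \text{ for the sign }-,
\]
and $S=\sum_{j}a_{j}^{*}Z_{j}$. By \eqref{local}, $S$ and $S^{*}$ are $\db$ and $\db^{*}$, in one order or the other, up to terms of order zero. So for forms supported in $\supp\chi$, the graph norm is equivalent to $\|S\cdot\|+\|S^{*}\cdot\|+\|\cdot\|$.

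The $a_{j}$ are constant matrices in the frame, so they commute with the scalar operators $Z_{k}$ and $Z_{k}^{*}$. For either sign, $a_{j}a_{k}+a_{k}a_{j}=0$ and $a_{j}a_{k}^{*}+a_{k}^{*}a_{j}=\delta_{jk}$. Consequently
\begin{gather}
Sa_{k}=Z_{k}-a_{k}S,\qquad S^{*}a_{k}=-a_{k}S^{*},\label{anti}\\
S^{*}S+SS^{*}=\sum_{j}Z_{j}^{*}Z_{j}+\sum_{j,k}a_{k}^{*}a_{j}\,[Z_{k},Z_{j}^{*}].\label{KM}
\end{gather}
Since $B^{\pm}$ is a combination of the $a_{k}$ with smooth coefficients, \eqref{anti} gives
\[
\|B^{\pm}w\|_{Q}\lesssim\|w\|_{Q}+\|Zw\|,\qquad\text{where }\ \|Zw\|^{2}=\sum_{j}\|Z_{j}w\|^{2}.
\]
It remains to show that $\|Zw\|\lesssim\|u\|_{Q}$.

By \eqref{levi} and \eqref{local}, $[Z_{k},Z_{j}^{*}]$ equals $c_{jk}T$ for the sign $+$ and $-c_{kj}T$ for the sign $-$, modulo a combination of the $Z_{l}$, the $Z_{l}^{*}$, and $1$ with smooth coefficients. Accordingly, let
\[
C=\sum_{j,k}c_{jk}a_{k}^{*}a_{j}\qquad\text{or}\qquad C=\sum_{j,k}c_{kj}a_{k}^{*}a_{j}.
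\]
In both cases $C$ is pointwise positive semidefinite, because the Levi matrix and its transpose are. Apply \eqref{KM} to $w$ and take the inner product with $w$. After moving each $Z_{l}^{*}$ to the other side of the inner product, the error terms are $O(\|w\|\,\|Zw\|+\|w\|^{2})$. Absorbing them, we obtain
\begin{equation}\label{basic}
\tfrac{1}{2}\|Zw\|^{2}\pm\re(CTw,w)\leq K\|w\|_{Q}^{2}.
\end{equation}
This holds for every smooth form $w$ supported in $\supp\chi$.

In our case $w=\chi f$ with $f=\psi^{\pm}(D)(\varphi u)$, and $\pm Tf=|T|f$ because $\psi^{\pm}$ is supported in $\{\pm\tau\geq0\}$. Lemma \ref{young}(b) with $b=\rho\chi^{2}C$ gives
\[
\pm\re(CTw,w)=\re\int\langle\rho\chi^{2}C\,|T|f,f\rangle\,dx\,dt+O(\|u\|^{2})\geq-K'\|u\|^{2}.
\]
Together with \eqref{basic}, this yields $\|Zw\|\lesssim\|u\|_{Q}$.
\end{proof}

We can now prove the main result.

\begin{theorem}[\cite{BS19}, Theorem 2]\label{percolation}
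Let $M\subset\C^{n}$ be a smooth, compact, orientable, pseudoconvex CR-submanifold of hypersurface type with CR-dimension $m-1$, and let $0\leq p\leq m$.

(i) For $1\leq q\leq m-3$, compactness of $\cP^{+}G_{p,q}$ implies that of $\cP^{+}G_{p,q+1}$.

(ii) For $2\leq q\leq m-2$, compactness of $\cP^{-}G_{p,q}$ implies that of $\cP^{-}G_{p,q-1}$.
\end{theorem}

\begin{corollary}[\cite{BS19}, Corollary 1]\label{interpolation}
Let $1\leq q_{1}\leq r\leq q_{2}\leq m-2$. Compactness of both $G_{p,q_{1}}$ and $G_{p,q_{2}}$ implies compactness of $G_{p,r}$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{percolation}]
Take the upper sign in (i) and the lower sign in (ii), and write $r=q\pm1$, $\cP=\cP^{\pm}$, $G=G_{p,q}$. Let $f_{\nu}\to0$ weakly in $L^{2}_{(p,r)}(M)$, and put $u_{\nu}=G_{p,r}f_{\nu}$. We must show that $\|\cP u_{\nu}\|\to0$.

The $u_{\nu}$ tend weakly to zero in $L^{2}$ and are bounded in the graph norm. By Proposition \ref{key}, the same is true of the $(p,q)$--forms $v_{\nu}=B\cP u_{\nu}$, where $B=B^{\pm}$ is associated with any smooth $(0,1)$--form $\theta$. The operator
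\[
GB\cP=(\cP G)^{*}B+G\,(B\cP-\cP^{*}B)
\]
is compact, by the hypothesis and Lemma \ref{commute}(b). Hence $\|Gv_{\nu}\|\to0$. Also $\|Hv_{\nu}\|\to0$, since $H$ has finite rank. By \eqref{green} and the Cauchy--Schwarz inequality for $Q$,
\begin{align*}
\|v_{\nu}\|^{2}&=\|Hv_{\nu}\|^{2}+Q(Gv_{\nu},v_{\nu})\\
&\leq\|Hv_{\nu}\|^{2}+(v_{\nu},Gv_{\nu})^{1/2}\,Q(v_{\nu},v_{\nu})^{1/2}\longrightarrow0 .
\end{align*}

Now take $\theta=\varphi_{s}\overline{\omega_{k}}$, using the frame of $U_{s}'$, and sum $\|v_{\nu}\|^{2}$ over $1\leq k\leq m-1$. The sum equals $r\,\|\varphi_{s}\cP u_{\nu}\|^{2}$ in (i) and $(m-1-r)\|\varphi_{s}\cP u_{\nu}\|^{2}$ in (ii). Both factors are positive. So $\|\varphi_{s}\cP u_{\nu}\|\to0$ for every $s$, and therefore $\|\cP u_{\nu}\|\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{interpolation}]
Theorem \ref{percolation}, applied repeatedly, shows that $\cP^{+}G_{p,r}$ and $\cP^{-}G_{p,r}$ are compact. Compactness of $\cP^{0}G_{p,r}$ follows from Rellich's lemma and the standard elliptic estimate $\|\cP^{0}u\|_{1}\lesssim\|u\|_{Q}$. We include a derivation of this estimate from \eqref{basic}.

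The corollary does not refer to the charts, so we are free to choose them. In each chart, $T^{\C}M$ is spanned by real fields $X_{i}=\partial_{x_{i}}+\beta_{i}\partial_{t}$. Adding a linear function of $x$ to $t$ makes $\beta$ vanish at a given point, so we may use charts in which $|\beta|\leq1$.

Let $u$ be smooth, $f=\psi^{0}(D)(\varphi u)$, and $w=\chi f$. By the dual form of Lemma \ref{young}(a), $f-w=[\psi^{0}(D),\chi]\varphi u$ has $W^{1}$--norm $O(\|u\|)$. On $\supp\psi^{0}$ we have $|\tau|\leq\frac{3}{4}|\xi|+O(1)$. So, in the Euclidean $L^{2}$--norms of the chart,
\[
\|\partial_{t}w\|\leq\tfrac{3}{4}\|\nabla_{x}w\|+K\|u\|\leq\tfrac{3}{4}\|Xw\|+\tfrac{3}{4}\|\partial_{t}w\|+K\|u\| .
\]
Hence $\|w\|_{1}\lesssim\|Xw\|+\|u\|$. The $X_{i}$ are combinations of the $L_{j}$ and $\overline{L_{j}}$, so the two cases of \eqref{basic} together give $\|Xw\|^{2}\lesssim\|w\|_{Q}^{2}+\|w\|_{1}\|w\|$. With Lemma \ref{commute}(a), these two inequalities yield $\|w\|_{1}\lesssim\|u\|_{Q}$. Summing over the charts and using density completes the proof.
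\end{proof}

\begin{remarks}
1) Apart from the facts about $\Box$ quoted in section \ref{pre}, the proof of Theorem \ref{percolation} uses pseudoconvexity only to know that $C\geq0$ on $(p,r)$--forms. The eigenvalues of $C$ there are the sums of $r$ eigenvalues of the Levi form in (i), and the sums of $m-1-r$ eigenvalues in (ii). This recovers the weaker positivity conditions pointed out at the end of \cite{BS19}.

2) The facts about $\Box$ can be dispensed with if $G$ is replaced by $(I+\Box)^{-1}$. The proof then works for all pairs of adjacent levels between $0$ and $m-1$, with $Q(\cdot,\cdot)+(\cdot,\cdot)$ in place of $Q$ and with $H=0$.
\end{remarks}

\end{document}
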